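\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbf N}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Si}{{\mathbf S}}
\newcommand{\Hi}{{\mathbf H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}

\title{Ferrers Addition Theorems and Gegenbauer Expansions\\
of Helmholtz Fundamental Solutions from Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

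\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the six addition theorems for Ferrers functions of
complex degree and order due to Cohl, Dang and Dunster. All six, together with
their hyperbolic counterparts, are cases of one identity which holds for every
solution of the Gegenbauer differential equation. We obtain this identity by
rearranging a Taylor series, and we identify its coefficients by a telescoping
sum. The hypotheses on the angles say that a certain disc avoids the singular
points $\pm1$, so convergence follows from Cauchy's estimate. The argument
covers every order that is not a negative integer. We then deduce the Gegenbauer
and Fourier expansions of fundamental solutions of $(-\Delta\pm\beta^2)$ on
hyperspheres and hyperboloids.

\medskip\noindent
\emph{Key words:} addition theorems; Ferrers functions; associated Legendre
functions; Gegenbauer series; Helmholtz equation

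\smallskip\noindent
\emph{Mathematics Subject Classification:} 33C05; 33C45; 35A08; 35J05
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the Ferrers function addition
theorem of Cohl, Dang and Dunster \cite[Theorem~2.19]{CDD}, and of the
Gegenbauer expansions of fundamental solutions for which it was derived
\cite[Theorem~5.1]{CDD}. The proof in \cite[Appendix~A]{CDD} begins with the
addition theorem for Gegenbauer polynomials. It reaches complex degree through
Carlson's uniqueness theorem, which calls for growth estimates at small complex
angles and a continuation in those angles. Convergence is obtained from large
order asymptotics of Ferrers functions and asymptotics of Fourier integrals,
and five of the six formulas are then extracted from the remaining one by
connection relations. None of these ingredients is needed below. We work at a
fixed degree, we use no integrals or orthogonality in proving the addition
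theorem, and its polynomial case is a consequence of the argument. Earlier
addition theorems of general degree are in \cite{Bel,DFS,Hen}; for their history
and for extensions to Jacobi functions, see \cite{CCDMO,Koo}.

Section~\ref{sec:special} collects the few standard facts that we use. In
Section~\ref{sec:addition} we state the addition theorems, describe the closest
earlier arguments, and give the proof. The last two sections contain the
application. In Section~\ref{sec:fund} we verify the closed forms of the
fundamental solutions, and in Section~\ref{sec:exp} we expand them in geodesic
polar coordinates. The large degree asymptotics, flat-space limits and
uniqueness statements of \cite{CDD} are neither used nor treated here.

\section{Special functions and notation}\label{sec:special}

We write $\N:=\{1,2,\ldots\}$, $\N_0:=\N\cup\{0\}$, and $(a)_n$ for the rising
factorial. The smaller and the larger of two real numbers $a,a'$ are $a_<$ and
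$a_>$. The Ferrers functions $\sP_\nu^\alpha,\sQ_\nu^\alpha$ on $(-1,1)$ and the
associated Legendre functions $P_\nu^\alpha,Q_\nu^\alpha$ on $(1,\infty)$ are
normalized as in \cite[Section~14.3]{DLMF} and \cite{CDD}. The letter $\sF$
stands for either $\sP$ or $\sQ$, and $F$ for either $P$ or $Q$. The degree
$\nu\in\C$ is fixed.

\subsection{The Gegenbauer polynomials}

The Gegenbauer polynomials are generated by
$(1-2ts+s^2)^{-\mu}=\sum_{n\ge0}C_n^\mu(t)s^n$. For $\mu\in\C\setminus-\N$
define
\[
Z_n^\mu(t):=\Gamma(\mu)(n+\mu)C_n^\mu(t)\quad(\mu\ne0),\qquad
Z_n^0(\cos\gamma):=\lim_{\mu\to0}Z_n^\mu(\cos\gamma)=\epsilon_n\cos(n\gamma),
\]
where $\epsilon_n:=2-\delta_{n,0}$. When $t=\cos\gamma$ the generating function
is $(1-s\ee^{\ii\gamma})^{-\mu}(1-s\ee^{-\ii\gamma})^{-\mu}$, whose coefficients
are majorized by those of $(1-s)^{-2|\mu|}$. Hence
$\max_{[-1,1]}|Z_n^\mu|$ grows at most polynomially in $n$.

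We need the classical expansion of a monomial
\cite[Section~18.18(iv)]{DLMF},
\begin{equation}\label{inv}
\frac{(2t)^k}{k!}=\sum_{\substack{n,j\ge0\\ n+2j=k}}
\frac{Z_n^\mu(t)}{j!\,\Gamma(\mu+n+j+1)}.
\end{equation}
For $\mu\neq0$ it follows by induction on $k$ from the recurrence
$2(n+\mu)tC_n^\mu=(n+1)C_{n+1}^\mu+(n+2\mu-1)C_{n-1}^\mu$, since
$n(\mu+n+j)+j(n+2\mu)=(n+2j)(n+\mu)$. The case $\mu=0$ is a limit of finite
sums.

\subsection{The Gegenbauer differential equation}

For $\alpha\in\C$ let
\[
L_\alpha:=(1-z^2)\frac{\dd^2}{\dd z^2}-2(\alpha+1)z\frac{\dd}{\dd z}
+\lambda_\alpha,\qquad \lambda_\alpha:=(\nu-\alpha)(\nu+\alpha+1).
\]
Since $(L_\alpha u)'=L_{\alpha+1}u'$, we have
\begin{equation}\label{shift}
L_\alpha u=0\quad\Longrightarrow\quad L_{\alpha+k}u^{(k)}=0,\qquad k\in\N_0.
\end{equation}
At $z=1$ this reads
$2(\alpha+k+1)u^{(k+1)}(1)=\lambda_{\alpha+k}u^{(k)}(1)$. So for
$\alpha\notin-\N$, \emph{a solution holomorphic at $1$ is determined by its
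value there}.

\subsection{The Ferrers and associated Legendre functions}

A function $u$ solves $L_\alpha u=0$ on $(-1,1)$ or $(1,\infty)$ exactly when
$|1-z^2|^{\alpha/2}u$ solves the associated Legendre equation of degree $\nu$
and order $\pm\alpha$. In particular,
\[
\varphi_\alpha(z):=\frac{1}{\Gamma(\alpha+1)}\Big(\frac{2}{1+z}\Big)^{\alpha}
{}_2F_1\Big({-\nu},\nu+1;\alpha+1;\frac{1-z}{2}\Big)
\]
is a solution, because the definitions of the functions of the first kind
\cite[equations~(14.3.1) and (14.3.6)]{DLMF} state that
\begin{equation}\label{phiP}
\varphi_\alpha(\cos\theta)=\frac{2^\alpha\sP_\nu^{-\alpha}(\cos\theta)}
{\sin^\alpha\theta},\qquad
\varphi_\alpha(\cosh r)=\frac{2^\alpha P_\nu^{-\alpha}(\cosh r)}{\sinh^\alpha r}.
\end{equation}
It is holomorphic for $\Re z>-1$, and $\varphi_\alpha(1)=1/\Gamma(\alpha+1)$.

We also use the standard differentiation formulas (see
\cite[equations~(14.10.1), (14.10.2), (14.10.4) and (14.10.7)]{DLMF})
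\begin{align}
\frac{\dd}{\dd z}\frac{\sF_\nu^{\alpha}(z)}{(1-z^2)^{\alpha/2}}
&=-\frac{\sF_\nu^{\alpha+1}(z)}{(1-z^2)^{(\alpha+1)/2}},\label{d1}\\
\frac{\dd}{\dd z}\frac{\sF_\nu^{-\alpha}(z)}{(1-z^2)^{\alpha/2}}
&=\lambda_\alpha\frac{\sF_\nu^{-\alpha-1}(z)}{(1-z^2)^{(\alpha+1)/2}},\label{d2}\\
\frac{\dd}{\dd z}\frac{F_\nu^{\alpha}(z)}{(z^2-1)^{\alpha/2}}
&=\frac{F_\nu^{\alpha+1}(z)}{(z^2-1)^{(\alpha+1)/2}}.\label{d3}
\end{align}
They hold whenever the functions in them are defined. At the anomalous degrees
$\nu=-\frac32,-\frac52,\ldots$, some functions of the second kind are defined as
limits in the parameters. The formulas persist there, the limit being taken in
the same way on both sides.

\section{Ferrers and associated Legendre function addition theorems}
\label{sec:addition}

For $\theta,\theta'\in(0,\pi)$, $r,r'\in(0,\infty)$, $\gamma\in\R$, define
$\Theta\in[0,\pi]$ and $\rho\ge0$ by
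\begin{align}
\cos\Theta&=\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\gamma,\label{Theta}\\
\cosh\rho&=\cosh r\cosh r'-\sinh r\sinh r'\cos\gamma,\label{rho}
\end{align}
and put $c_n:=(\nu+\mu+1)_n(\mu-\nu)_n
=(-1)^n\lambda_\mu\lambda_{\mu+1}\cdots\lambda_{\mu+n-1}$.

In \cite[Theorem~2.19]{CDD} the next result is stated for $\Re\mu>-\frac12$,
$\mu\ne0$, $\nu\notin-\N$. The condition
$\tan(\frac12\theta)\tan(\frac12\theta')<1$ imposed there is equivalent to
$\theta+\theta'<\pi$.

\begin{thm}\label{thm:ferrers}
Let $\nu\in\C$, $\mu\in\C\setminus-\N$, $\gamma\in\R$, and
$\theta,\theta'\in(0,\pi)$ with $\theta\ne\theta'$, $\theta+\theta'<\pi$. Then
each of the following holds for $\sF=\sP$, and also for $\sF=\sQ$ when the
functions occurring in it are defined:
\begin{align}
\frac{\sF_\nu^{\mu}(\cos\Theta)}{\sin^\mu\Theta}
&=\frac{2^\mu}{(\sin\theta\sin\theta')^\mu}\sum_{n=0}^\infty(-1)^n
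\sP_\nu^{-\mu-n}(\cos\theta_<)\sF_\nu^{\mu+n}(\cos\theta_>)
Z_n^\mu(\cos\gamma),\label{A}\\
\frac{\sF_\nu^{-\mu}(\cos\Theta)}{\sin^\mu\Theta}
&=\frac{2^\mu}{(\sin\theta\sin\theta')^\mu}\sum_{n=0}^\infty(-1)^nc_n
\sP_\nu^{-\mu-n}(\cos\theta_<)\sF_\nu^{-\mu-n}(\cos\theta_>)
Z_n^\mu(\cos\gamma),\label{B}\\
\frac{\sF_\nu^{-\mu}(-\cos\Theta)}{\sin^\mu\Theta}
&=\frac{2^\mu}{(\sin\theta\sin\theta')^\mu}\sum_{n=0}^\infty c_n
\sP_\nu^{-\mu-n}(\cos\theta_<)\sF_\nu^{-\mu-n}(-\cos\theta_>)
Z_n^\mu(\cos\gamma).\label{Cc}
\end{align}
The series converge absolutely and uniformly in $\gamma$. For $\sF=\sP$, one may
drop $\theta\ne\theta'$ in \eqref{B} and $\theta+\theta'<\pi$ in \eqref{Cc}, the
left-hand sides being extended by continuity to $\Theta=0$ and $\Theta=\pi$
respectively.
\end{thm}

The hyperbolic counterpart is \cite[Theorem~2.6]{CDD}; see also \cite{DFS}.

\begin{thm}\label{thm:legendre}
Let $\nu\in\C$, $\mu\in\C\setminus-\N$, $\gamma\in\R$, and $r,r'\in(0,\infty)$
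with $r\ne r'$. Then for $F=P$, and for $F=Q$ when the functions are defined,
\begin{equation}\label{H}
\frac{F_\nu^\mu(\cosh\rho)}{\sinh^\mu\rho}
=\frac{2^\mu}{(\sinh r\sinh r')^\mu}\sum_{n=0}^\infty(-1)^n
P_\nu^{-\mu-n}(\cosh r_<)F_\nu^{\mu+n}(\cosh r_>)Z_n^\mu(\cos\gamma),
\end{equation}
with absolute and uniform convergence in $\gamma$.
\end{thm}

The closest argument known to us is the proof for polynomials by Koepf and
Schmersau \cite[Section~5]{KS}. Using orthogonality and an integration by parts
formula which they quote from Hua, they express the $n$th coefficient as an
average of an $n$th derivative. They then recognize this average from its
differential equation. We follow the same plan, with series in place of
integrals. As a result, no expansion theorem for non-polynomial functions and no
continuation in $\mu$ or $\nu$ is required. Another series proof of the
polynomial case is due to B.C.~Carlson \cite{Car}, and the rearrangement of a
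Taylor series by a formula such as \eqref{inv} is a classical device (see
\cite{Rai}).

\subsection{A product formula}

All questions of convergence are settled by one estimate. Let $\alpha\in\C$, and
let $h$ be holomorphic near the closed disc $|z-a|\le|b|$. Then there are $K>0$
and $q\in(0,1)$ such that
\begin{equation}\label{est}
\left|\frac{h^{(n+2j)}(a)\,(b/2)^{n+2j}}{j!\,\Gamma(\alpha+n+j+1)}\right|
\le Kq^{n+2j},\qquad n,j\in\N_0,
\end{equation}
and the same $K,q$ serve for all nearby values of $a$ and $|b|$. Indeed, with
$k=n+2j$, the quantity on the left is the modulus of
\[
\frac{h^{(k)}(a)b^k}{k!}\cdot\frac1{2^k}\binom kj\cdot
\frac{(n+j)!}{\Gamma(\alpha+n+j+1)}.
\]
The first factor decays geometrically, by Cauchy's estimate on a slightly larger
disc. The second is at most $1$, and the third grows at most polynomially in $k$.

\begin{lem}\label{lem:product}
Let $\alpha\in\C\setminus-\N$, $x>-1$, $y\in\R$, and
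$w(\xi):=\frac14(1-\xi^2)(1-y^2)$. Let $g$ be a holomorphic solution of
$L_\alpha g=0$ on an open set $\Omega\subset\C$ which contains the disc
\[
D(\xi):=\{z\in\C:|z-\xi y|^2\le4|w(\xi)|\}
\]
for every $\xi$ in the closed segment from $1$ to $x$. Then
\begin{equation}\label{product}
\sum_{j=0}^\infty\frac{w(x)^jg^{(2j)}(xy)}{j!\,\Gamma(\alpha+j+1)}
=\varphi_\alpha(x)g(y).
\end{equation}
\end{lem}

\begin{proof}
Let $u_j(\xi)$ be the $j$th term of the series with $\xi$ in place of $x$. By
\eqref{est} with $n=0$, the sum $u:=\sum_ju_j$ converges locally uniformly on a
connected complex neighborhood of the segment. So $u$ is holomorphic there and
may be differentiated term by term. We claim that $L_\alpha u=0$, where the
operators now act in $\xi$.

Direct differentiation gives
\[
(1-\xi^2)(w^j)'=-2j\xi w^j,\qquad
L_\alpha[w^j]=\lambda_{\alpha+2j}w^j+j(\alpha+j)(1-y^2)w^{j-1}.
\]
Hence, by the product rule, for any holomorphic $h$,
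\begin{equation}\label{id1}
L_\alpha[w^jh]=w^jL_{\alpha+2j}h+j(\alpha+j)(1-y^2)w^{j-1}h,
\end{equation}
where the last term is absent if $j=0$. Moreover $L_{\alpha+2j}g^{(2j)}=0$ by
\eqref{shift}, and $(1-\xi^2)y^2=(1-\xi^2y^2)-(1-y^2)$, so that
\begin{equation}\label{id2}
L_{\alpha+2j}\big[g^{(2j)}(\xi y)\big]=-(1-y^2)g^{(2j+2)}(\xi y).
\end{equation}
Combining \eqref{id1} and \eqref{id2}, we obtain
\[
L_\alpha u_j=(1-y^2)(v_{j-1}-v_j),\qquad
v_j:=\frac{w^jg^{(2j+2)}(\xi y)}{j!\,\Gamma(\alpha+j+1)},\qquad v_{-1}:=0.
\]
The sum over $j$ telescopes, and $v_j\to0$ by \eqref{est} applied to $g''$. This
proves the claim.

Since $w(1)=0$, we have $u(1)=g(y)/\Gamma(\alpha+1)=g(y)\varphi_\alpha(1)$. A
solution holomorphic at $1$ is determined by its value there. Thus
$u=g(y)\varphi_\alpha$ near $1$, and therefore along the whole segment.
\end{proof}

\begin{rem}
For $\Re\alpha>-\frac12$ and $b^2=4w(x)$, termwise integration shows that the
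left-hand side of \eqref{product} is a constant multiple of
$\int_{-1}^1g(xy+bt)(1-t^2)^{\alpha-1/2}\,\dd t$. The lemma is therefore a series
form of Gegenbauer's product formula. We shall not need this fact.
\end{rem}

\subsection{An addition formula for an arbitrary solution}

\begin{prop}\label{prop:general}
Let $\mu\in\C\setminus-\N$, and let $f\colon I\to\C$ be an analytic solution of
$L_\mu f=0$ on an open interval $I\subset\R$. Suppose that either
\begin{enumerate}
\item[$(i)$] $(x,y,b)=(\cos\theta,\cos\theta',\sin\theta\sin\theta')$, where
$\theta,\theta'\in(0,\pi)$ and $\cos(\theta'+s)\in I$ for
$-\theta\le s\le\theta$; or
\item[$(ii)$] $(x,y,b)=(\cosh r,\cosh r',-\sinh r\sinh r')$, where $r,r'>0$ and
$\cosh(r'+s)\in I$ for $-r\le s\le r$.
\end{enumerate}
Then, with absolute and uniform convergence for $t\in[-1,1]$,
\begin{equation}\label{general}
f(xy+bt)=\sum_{n=0}^\infty(b/2)^n\varphi_{\mu+n}(x)f^{(n)}(y)Z_n^\mu(t).
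\end{equation}
\end{prop}

\begin{proof}
The linear equation $L_\mu f=0$ has no singular point off the real axis, so $f$
extends holomorphically to the strip $\Omega:=\{z:\Re z\in I\}$. In case $(i)$,
for $0\le s\le\theta$, the real diameter of the disc $D(\cos s)$ has endpoints
$\cos(\theta'\pm s)$. In case $(ii)$, for $0\le s\le r$, that of $D(\cosh s)$ has
endpoints $\cosh(r'\pm s)$. Thus all the discs in Lemma~\ref{lem:product} lie in
$\Omega$.

Since $b^2=4w(x)$, one of them is $D(x)=\{|z-xy|\le|b|\}$. Taylor's formula on
this disc and \eqref{inv} give
\[
f(xy+bt)=\sum_{k=0}^\infty f^{(k)}(xy)(b/2)^k\frac{(2t)^k}{k!}
=\sum_{n=0}^\infty(b/2)^nZ_n^\mu(t)
\sum_{j=0}^\infty\frac{w(x)^jf^{(n+2j)}(xy)}{j!\,\Gamma(\mu+n+j+1)}.
\]
The double series converges absolutely and uniformly in $t$, by \eqref{est} and
the polynomial growth of $Z_n^\mu$, which justifies the rearrangement. By
\eqref{shift}, Lemma~\ref{lem:product} applies to $g=f^{(n)}$ with
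$\alpha=\mu+n$. It evaluates the inner sum as $\varphi_{\mu+n}(x)f^{(n)}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferrers}]
By symmetry assume $\theta\le\theta'$. If $\theta\neq\theta'$ and
$\theta+\theta'<\pi$, then $[\theta'-\theta,\theta'+\theta]\subset(0,\pi)$, so
$(i)$ holds with $I=(-1,1)$. By \eqref{phiP}, formula \eqref{general} becomes
\begin{equation}\label{trig}
f(\cos\Theta)=\frac{2^\mu}{\sin^\mu\theta}\sum_{n=0}^\infty
\sP_\nu^{-\mu-n}(\cos\theta)\,(\sin\theta')^nf^{(n)}(\cos\theta')\,
Z_n^\mu(\cos\gamma).
\end{equation}
Insert the following solutions of $L_\mu f=0$, whose derivatives are given by
\eqref{d1} and \eqref{d2}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
(1-z^2)^{\mu/2}f(z)&\sF_\nu^\mu(z)&\sF_\nu^{-\mu}(z)&\sF_\nu^{-\mu}(-z)\\ \hline
(1-z^2)^{(\mu+n)/2}f^{(n)}(z)&(-1)^n\sF_\nu^{\mu+n}(z)&
(-1)^nc_n\sF_\nu^{-\mu-n}(z)&c_n\sF_\nu^{-\mu-n}(-z)
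\end{array}
\]
The three columns yield \eqref{A}, \eqref{B} and \eqref{Cc}.

When $\sF=\sP$, the second solution is $2^{-\mu}\varphi_\mu(z)$. We may then take
$I=(-1,\infty)$, for which $(i)$ requires only $\theta+\theta'<\pi$. The third
solution is $2^{-\mu}\varphi_\mu(-z)$. We may then take $I=(-\infty,1)$, for
which $(i)$ requires only $\theta<\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legendre}]
Assume $r<r'$, so that $(ii)$ holds with $I=(1,\infty)$. Apply \eqref{general} to
$f(z)=(z^2-1)^{-\mu/2}F_\nu^\mu(z)$, and use \eqref{phiP} and \eqref{d3}.
\end{proof}

\section{Fundamental solutions of $(-\Delta\pm\beta^2)$ on hyperboloids and
hyperspheres}\label{sec:fund}

Let $d\ge2$ and $R>0$. Denote by $\Hi_R^d$ and $\Si_R^d$ the $d$-dimensional
hyperboloid and hypersphere of radius $R$, and write the geodesic distance
between $\bfx$ and $\bfx'$ as $R\rho$ and $R\Theta$ respectively. We treat both
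operators as $-\Delta+\kappa$, with $\kappa=\pm\beta^2\in\R$. Put
$\mu:=\frac d2-1$, and choose the degree so that
\begin{equation}\label{degree}
(2\nu+1)^2=\begin{cases}(d-1)^2+4\kappa R^2&\text{on }\Hi_R^d,\\
(d-1)^2-4\kappa R^2&\text{on }\Si_R^d,\end{cases}
\end{equation}
with $2\nu+1$ nonnegative or on the negative imaginary axis. On $\Si_R^d$ we
assume that $-\kappa$ is not an eigenvalue of $-\Delta$, that is,
$-\kappa R^2\ne l(l+d-1)$ for $l\in\N_0$. This is exactly the condition for the
second of the constants
\[
\sN:=\frac{1}{(2\pi)^{d/2}R^{d-2}},\qquad
\sG:=\tfrac12\Gamma(\nu+\mu+1)\Gamma(\mu-\nu)
\]
to be finite. The following closed forms appear in \cite[Section~4]{CDD}; for the
hypersphere see also \cite{Szm}. We include a direct verification.

\begin{thm}\label{thm:fund}
The functions
\[
\mathcal H(\bfx,\bfx'):=\sN\ee^{-\ii\pi\mu}\frac{Q_\nu^\mu(\cosh\rho)}
{\sinh^\mu\rho},\qquad
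\mathcal S(\bfx,\bfx'):=\sN\sG\,\frac{\sP_\nu^{-\mu}(-\cos\Theta)}{\sin^\mu\Theta}
\]
are fundamental solutions of $-\Delta+\kappa$ on $\Hi_R^d$ and $\Si_R^d$
respectively.
\end{thm}

\begin{proof}
On functions of $z=\cosh\rho$ one has $R^2\Delta=\lambda_\mu-L_\mu$, and on
functions of $z=\cos\Theta$ one has $R^2\Delta=L_\mu-\lambda_\mu$. By
\eqref{degree}, $\lambda_\mu$ equals $\kappa R^2$ in the first case and
$-\kappa R^2$ in the second. So both functions solve the homogeneous equation for
$\bfx\ne\bfx'$. This includes the antipode of $\bfx'$, where
$\mathcal S=2^{-\mu}\sN\sG\varphi_\mu(-\cos\Theta)$ is smooth.

Let $\alpha:=\mu+1=d/2$. By \eqref{d3} and \eqref{d2},
\[
\frac{\dd\mathcal H}{\dd\rho}
=-\sN\,\frac{\ee^{-\ii\pi\alpha}Q_\nu^\alpha(\cosh\rho)}{\sinh^\mu\rho},\qquad
\frac{\dd\mathcal S}{\dd\Theta}
=-\sN\,\frac{\frac12\Gamma(\nu+\alpha+1)\Gamma(\alpha-\nu)
\sP_\nu^{-\alpha}(-\cos\Theta)}{\sin^\mu\Theta}.
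\]
Let $\sigma$ denote $\rho$ or $\Theta$. As $\sigma\to0$, each numerator is
asymptotic to $\frac12\Gamma(\alpha)(2/\sigma)^\alpha$. For the first this is
\cite[equation~(14.8.11)]{DLMF}, and for the second it follows from \eqref{phiP}
and Gauss's evaluation of ${}_2F_1$ at $1$. Hence the derivative of either
function with respect to the distance $s=R\sigma$ is asymptotic to
$-1/(\omega s^{d-1})$, where $\omega=2\pi^{d/2}/\Gamma(d/2)$ is the area of the
unit sphere in $\R^d$. The functions themselves are then $O(s^{2-d})$, or
$O(|\log s|)$ if $d=2$. Green's identity on the complement of a shrinking ball
about $\bfx'$ now shows that $-\Delta+\kappa$ maps each of them to the Dirac
distribution at $\bfx'$.
\end{proof}

Two further functions on $\Si_R^d$ are expanded in \cite[Theorem~5.1]{CDD}. They
are the opposite antipodal solution $\mathcal A$ and, for $\kappa<0$, a complex
candidate function $\mathfrak S$:
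\begin{align*}
\mathcal A(\bfx,\bfx')&:=\mathcal S(\bfx,\bfx')-\mathcal S(-\bfx,\bfx'),\\
\mathfrak S(\bfx,\bfx')&:=\sN\,\frac{\Gamma(\nu+\mu+1)}{\Gamma(\nu-\mu+1)}\,
\frac{\sQ_\nu^{-\mu}(\cos\Theta)+\frac{\ii\pi}{2}\sP_\nu^{-\mu}(\cos\Theta)}
{\sin^\mu\Theta}.
\end{align*}
The real candidate function of \cite{CDD} is $\mathcal S$ with $\kappa<0$. Note
that $\mathcal S$ and $\mathcal A$ do not depend on which root of \eqref{degree}
is taken.

\section{Gegenbauer expansions of the fundamental solutions}\label{sec:exp}

In geodesic polar coordinates, let $\bfx,\bfx'$ have radial coordinates $r,r'$ on
$\Hi_R^d$ or $\theta,\theta'$ on $\Si_R^d$, and let $\gamma$ be the angle between
their directions. Then $\Theta$ and $\rho$ are given by \eqref{Theta} and
\eqref{rho}. Define $Y_n:=2^\mu\sN Z_n^\mu(\cos\gamma)$, so that
\[
Y_n=\begin{cases}
\dfrac{\Gamma(\frac d2)(2n+d-2)}{2(d-2)\pi^{d/2}R^{d-2}}\,
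C_n^{\frac d2-1}(\cos\gamma),&d\ge3,\\[3mm]
\dfrac{\epsilon_n}{2\pi}\cos(n\gamma),&d=2.
\end{cases}
\]
The next theorem thus gives Gegenbauer expansions for $d\ge3$ and azimuthal
Fourier expansions for $d=2$.

\begin{thm}\label{thm:exp}
Let $d$, $R$, $\kappa$, $\mu$, $\nu$ be as in Section~\ref{sec:fund}. Let
$r,r'\in(0,\infty)$, $r\ne r'$, and $\theta,\theta'\in(0,\pi)$,
$\theta\ne\theta'$. Then
\begin{align}
\mathcal H&=\frac{\ee^{-\ii\pi\mu}}{(\sinh r\sinh r')^\mu}\sum_{n=0}^\infty
(-1)^nP_\nu^{-\mu-n}(\cosh r_<)Q_\nu^{\mu+n}(\cosh r_>)Y_n,\label{eH}\\
\mathcal S&=\frac{\sG}{(\sin\theta\sin\theta')^\mu}\sum_{n=0}^\infty
c_n\sP_\nu^{-\mu-n}(\cos\theta_<)\sP_\nu^{-\mu-n}(-\cos\theta_>)Y_n.\label{eS}
\end{align}
If also $\theta+\theta'<\pi$, then
\begin{align}
\mathcal A&=\frac{\sG}{(\sin\theta\sin\theta')^\mu}\sum_{n=0}^\infty
c_n\sP_\nu^{-\mu-n}(\cos\theta_<)\notag\\
&\qquad\times\big[\sP_\nu^{-\mu-n}(-\cos\theta_>)
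-(-1)^n\sP_\nu^{-\mu-n}(\cos\theta_>)\big]Y_n,\label{eA}\\
\mathfrak S&=\frac{\Gamma(\nu+\mu+1)}{\Gamma(\nu-\mu+1)(\sin\theta\sin\theta')^\mu}
\sum_{n=0}^\infty(-1)^nc_n\sP_\nu^{-\mu-n}(\cos\theta_<)\notag\\
&\qquad\times\big[\sQ_\nu^{-\mu-n}(\cos\theta_>)
+\tfrac{\ii\pi}{2}\sP_\nu^{-\mu-n}(\cos\theta_>)\big]Y_n.\label{eF}
\end{align}
All four series converge absolutely and uniformly in $\gamma$.
\end{thm}

\begin{proof}
Formula \eqref{eH} is \eqref{H} with $F=Q$; these functions are defined since
$\Re(\nu+\mu)\ge-\frac12$. Formula \eqref{eS} is \eqref{Cc} with $\sF=\sP$, and
subtracting \eqref{B} from \eqref{Cc} gives \eqref{eA}. Finally \eqref{eF}
combines the two cases of \eqref{B}. There $\kappa<0$, so $\nu-\mu$ is positive,
and it is not an integer by the assumption on $\kappa$. Hence every
$\sQ_\nu^{-\mu-n}$ is defined.
\end{proof}

\begin{rem}
For $d\ge3$ this is \cite[Theorem~5.1]{CDD}, with the restriction
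$\theta+\theta'<\pi$ removed from \eqref{eS} and with two misprints corrected.
First, the degrees $\nu_\pm$ are interchanged in the two hyperboloid expansions
printed there; our choice \eqref{degree} agrees with \cite[Section~4]{CDD}.
Second, the factor $(-1)^n$ in \eqref{eA} is missing there. It is needed because
$\bfx\mapsto-\bfx$ replaces $\gamma$ by $\pi-\gamma$ as well as $\theta$ by
$\pi-\theta$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bel}
Beloozerov N.N., Addition theorems for Legendre functions as corollaries of an
addition theorem for Gegenbauer polynomials, \emph{Mat. Zametki} \textbf{20}
(1976), 321--330.

\bibitem{Car}
Carlson B.C., New proof of the addition theorem for Gegenbauer polynomials,
\emph{SIAM J. Math. Anal.} \textbf{2} (1971), 347--351.

\bibitem{CCDMO}
Cohl H.S., Costas-Santos R.S., Durand L., Montoya C., \'Olafsson G., Double
summation addition theorems for Jacobi functions of the first and second kind,
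arXiv:2306.03035.

\bibitem{CDD}
Cohl H.S., Dang T.H., Dunster T.M., Fundamental solutions and Gegenbauer
expansions of Helmholtz operators in Riemannian spaces of constant curvature,
\emph{SIGMA} \textbf{14} (2018), 136, arXiv:1803.07149.

\bibitem{DFS}
Durand L., Fishbane P.M., Simmons Jr. L.M., Expansion formulas and addition
theorems for Gegenbauer functions, \emph{J. Math. Phys.} \textbf{17} (1976),
1933--1948.

\bibitem{Hen}
Henrici P., Addition theorems for general Legendre and Gegenbauer functions,
\emph{J. Rational Mech. Anal.} \textbf{4} (1955), 983--1018.

\bibitem{KS}
Koepf W., Schmersau D., Weinstein's functions and the Askey--Gasper identity,
Preprint SC 96-6, Konrad-Zuse-Zentrum Berlin, 1996, arXiv:math/9603217.

\bibitem{Koo}
Koornwinder T.H., Dual addition formulas associated with dual product formulas,
arXiv:1607.06053.

\bibitem{DLMF}
NIST Digital Library of Mathematical Functions, \texttt{https://dlmf.nist.gov}.

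\bibitem{Rai}
Rainville E.D., Special functions, Macmillan, New York, 1960.

\bibitem{Szm}
Szmytkowski R., Closed forms of the Green's function and the generalized Green's
function for the Helmholtz operator on the $N$-dimensional unit sphere,
\emph{J. Phys. A: Math. Theor.} \textbf{40} (2007), 995--1009.

\end{thebibliography}
\end{document}
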